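\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.25in]{geometry}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Tot}{Tot}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{MainA}{Theorem~\ref{thm:four}}
\newtheorem*{MainB}{Theorem~\ref{thm:five}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Problem}[Thm]{Problem}
\numberwithin{equation}{section}

\title{Bounded cohomology of homeomorphism groups of self-similar 2-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

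\begin{abstract}
The mapping class group of the 2-sphere minus a Cantor set is uniformly perfect and carries no unbounded quasimorphism. We show that it is nevertheless not boundedly acyclic, and we find the first degree in which it has bounded cohomology.

For the homeomorphism group and the mapping class group of any planar perfectly self-similar 2-manifold, we prove the following.
(1) Real bounded cohomology vanishes in degrees one through four. This includes the group of orientation-preserving homeomorphisms of the 2-sphere, extending a theorem of Monod--Nariman by one degree.
(2) If the 2-manifold is not compact, then the bounded cohomology in degree five is infinite dimensional and not Hausdorff.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Anderson \cite{Anderson} proved the simplicity of the homeomorphism group of the Cantor set, and of the orientation-preserving homeomorphism group of the 2-sphere, by moving the support of a homeomorphism off itself infinitely many times. Building on work of Calegari \cite{CalegariBlog}, Calegari--Chen \cite{CC}, and Malestein--Tao \cite{MT}, Vlamis \cite{Vlamis} developed this method for all perfectly self-similar 2-manifolds. One outcome is that their homeomorphism groups and mapping class groups are uniformly perfect, so all their quasimorphisms are bounded.

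Quasimorphisms describe part of the second bounded cohomology of a group, and displacing supports is also the main tool in higher degrees. Matsumoto--Morita \cite{MatsumotoMorita} used it to show that the compactly supported homeomorphisms of \( \br^n \) form a \emph{boundedly acyclic} group, meaning that its real bounded cohomology vanishes in all positive degrees. It is natural to ask how far this extends in the self-similar setting.

\subsection*{The main object of study: the sphere minus a Cantor set}

\begin{Problem}
\label{problem}
Is the mapping class group of the 2-sphere minus a Cantor set boundedly acyclic?
\end{Problem}

To our knowledge this has been open, and the neighboring results point to a positive answer. The homeomorphism group of the Cantor set is boundedly acyclic by Andritsch \cite{Andritsch}. So is the group of mapping classes that are trivial near one given end, by the criterion of \cite{Monod,CFLM}. Monod--Nariman \cite{MN} proved vanishing in degrees two and three for homeomorphism groups of spheres of dimension at least two, and Fournier-Facio--Monod--Nariman \cite{FMN} proved vanishing in all degrees for Euclidean spaces. The known sources of bounded classes on surfaces need something the Cantor set complement lacks: a distinguished end \cite{Bavard}, a non-displaceable subsurface \cite{HQR}, genus \cite{BHW}, or an invariant measure (see \cite{Brandenbursky} for recent results).

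We show that the answer is no, and that the first nonzero bounded cohomology occurs in degree five.

\subsection*{Goals and outline}

Our first goal is to push Anderson's method as far as it goes. It handles the homeomorphisms that are trivial near one or two ends. We then use it inside an extremal argument to treat three ends, which gives vanishing through degree four. Our second goal is to exploit the point at which it fails. A subsurface that separates three given ends cannot be displaced while those ends are fixed, and this produces classes in degree five.

\begin{itemize}
\item Section~\ref{sec:overview} states the results.
\item Section~\ref{sec:anderson} sets up Anderson's method in the form we need.
\item Section~\ref{sec:fat} reduces the problem to the stabilizers of finitely many germs.
\item Sections~\ref{sec:four} and~\ref{sec:five} prove the two theorems.
\end{itemize}

\section{Overview of results}
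\label{sec:overview}

Following \cite{Vlamis}, a 2-manifold \( M \) is \emph{perfectly self-similar} if three conditions hold: each proper compact subset can be moved off itself by a homeomorphism; each separating simple closed curve has a complementary component homeomorphic to the once-punctured \( M \); and \( M\# M \) is homeomorphic to \( M \). The planar examples include the 2-sphere, the 2-sphere minus a Cantor set, and uncountably many others.

\textbf{Notation.}
We write \( \cH = \Homeo^+(M) \), and \( \mcg(M) \) is its group of isotopy classes. All groups are discrete, and \( H_b^n(G) \) is bounded cohomology with trivial real coefficients. It is Hausdorff exactly when the bounded coboundaries in degree \( n \) form a closed subspace. Our general reference is \cite{Frigerio}.

\subsection{Vanishing}

\begin{MainA}
Let \( M \) be a planar perfectly self-similar 2-manifold, and let \( G \) be \( \Homeo^+(M) \) or \( \mcg(M) \). Then \( H_b^n(G) = 0 \) for \( 1 \leq n \leq 4 \).
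\end{MainA}

Degrees two and three follow from the argument of Monod--Nariman \cite{MN}, and the new case is degree four. It needs a different idea, because the homeomorphisms of a pair of pants have many unbounded quasimorphisms. Taking \( M = \bS^2 \) gives:

\begin{Cor}
\( H_b^4(\Homeo^+(\bS^2)) = 0 \). \qed
\end{Cor}

\subsection{Non-vanishing}

\begin{MainB}
Let \( M \) be a non-compact planar perfectly self-similar 2-manifold, and let \( G \) be \( \Homeo^+(M) \) or \( \mcg(M) \). Then \( H_b^5(G) \) is infinite dimensional and is not Hausdorff.
\end{MainB}

Together the theorems settle Problem~\ref{problem}.

\begin{Cor}
The mapping class group of the 2-sphere minus a Cantor set is not boundedly acyclic. The least positive degree in which its bounded cohomology is nonzero is five. \qed
\end{Cor}

The proof of Theorem~\ref{thm:five} uses subsurface projections, which have no direct analog on the 2-sphere. We do not decide whether \( \Homeo^+(\bS^2) \) is boundedly acyclic.

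\section{Pieces and Anderson's method}
\label{sec:anderson}

\subsection{Definitions, notations, and conventions}

From now on \( M \) is planar and perfectly self-similar. Write \( M = \bS^2 \ssm E \) with \( E \) closed and totally disconnected. Then \( \cH \) is the group of orientation-preserving homeomorphisms of \( \bS^2 \) that preserve \( E \). If \( E = \varnothing \), set \( K = \bS^2 \). Otherwise let \( K \subset E \) be the set of maximally stable ends. For the sphere minus a Cantor set, \( K = E \).

When \( E \neq \varnothing \) we use the following facts from \cite[Section~4]{Vlamis}. The set \( K \) is perfect and \( \cH \) acts transitively on it. Every clopen subset of \( E \) that meets \( K \) is homeomorphic to \( E \), and so is the one-point compactification of \( E \times \bz \).

\begin{Def}
A \emph{piece} is a compact connected subsurface of \( \bS^2 \) whose boundary misses \( E \) and whose interior meets \( K \).
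\end{Def}

Any simple closed curve can be moved off \( E \) by a small perturbation. Since \( K \) is perfect, removing sufficiently small disks about finitely many interior points of a piece leaves a piece. The facts above and the classification of surfaces give:

\begin{Lem}[Change of coordinates]
\label{lem:coordinates}
If \( \Sigma \) and \( \Sigma' \) are pieces, then every orientation-preserving homeomorphism \( \partial \Sigma \to \partial \Sigma' \) extends to a homeomorphism \( \Sigma \to \Sigma' \) carrying \( \Sigma \cap E \) onto \( \Sigma' \cap E \). \qed
\end{Lem}

\subsection{Anderson's method}

The next lemma is a variant of the translation lemma in \cite[Section~5]{Vlamis}.

\begin{Lem}
\label{lem:translation}
Let \( Z \) and \( Z^+ \) be pieces with \( Z \) in the interior of \( Z^+ \), and suppose they are two disks or two concentric annuli. If each component of \( Z^+ \ssm Z \) meets \( K \), then there is \( t \in \cH \) supported in \( Z^+ \) with \( t^p(Z) \cap Z = \varnothing \) for all \( p \neq 0 \).
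\end{Lem}

\begin{proof}
Let \( \tau \) be a homeomorphism of \( [-2,2] \) that moves exactly the points of \( (-1,1) \), and let \( J \) be a closed interval disjoint from all \( \tau^p(J) \), \( p \neq 0 \). Embed \( E \) in the interior of \( J \), and let \( E' \) be the closure of the union of its translates. The homeomorphism \( \mathrm{id} \times \tau \) of \( \bS^1 \times [-2,2] \) preserves \( \{1\} \times E' \). This set meets \( \bS^1 \times J \), and each of the two complementary annuli, in a copy of \( E \). Change coordinates to obtain the statement for annuli. For disks, cap off one boundary circle and replace \( \bS^1 \times J \) by the product of an arc about \( 1 \) with \( J \).
\end{proof}

Say that \( t \) \emph{displaces} a subgroup \( B \) if \( B \) commutes with \( t^p B t^{-p} \) for all \( p \neq 0 \).

\begin{Thm}[{Monod \cite{Monod}; Campagnolo--Fournier-Facio--Lodha--Moraschini \cite{CFLM}}]
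\label{thm:monod}
Let \( \Gamma \) be a group and let \( n \geq 1 \).
\begin{enumerate}[(1)]
\item If a subgroup \( B \) is displaced by an element of \( \Gamma \), then the restriction \( H_b^n(\Gamma) \to H_b^n(B) \) is zero.
\item If every finitely generated subgroup is displaced by an element of \( \Gamma \), then \( H_b^n(\Gamma) = 0 \).
\end{enumerate}
\end{Thm}

Part (1) holds because the inclusion of \( B \) factors through the wreath product \( B \wr \bz \), which is boundedly acyclic by \cite{Monod}.

\section{Fat points}
\label{sec:fat}

This section adapts the complex of fat points of Monod--Nariman \cite{MN}. Let \( G = \cH \), or let \( G = \mcg(M) \) with \( M \) non-compact. For a finite set \( S \subset K \), let \( \cH_S \) consist of the elements of \( \cH \) that are the identity near \( S \), and let \( G_S \) be its image in \( G \).

Fix \( \mu \in K \). A \emph{fat point} is a coset \( gG_{\{\mu\}} \), and its \emph{base point} is \( g(\mu) \). For \( G = \cH \), it is the germ of \( g \) at \( \mu \). Let \( X_p \) be the set of \( (p+1) \)-tuples of fat points with distinct base points. We use the same letter for a fat point, or a tuple of them, and for its base points.

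\begin{Lem}
\label{lem:transitive}
The group \( G \) acts transitively on \( X_p \), and the stabilizer of \( S \in X_p \) is \( G_S \). Two fat points based in the interior of a disk piece differ by an element supported in that disk.
\end{Lem}

\begin{proof}
Represent the germs on small disks and apply Lemma~\ref{lem:coordinates} to the complement. This proves both transitivity statements.

The stabilizer of \( S \) is the intersection of the groups \( G_{\{a\}} \) with \( a \in S \). For \( G = \cH \) this is plainly \( G_S \). For \( G = \mcg(M) \), take a class in the intersection. There are disjoint disk pieces \( V_a \) about the points \( a \in S \) such that, for each \( a \), some representative is the identity on \( V_a \). The class then has a representative that preserves every \( V_a \) and fixes its boundary. Its restriction to \( V_a \) preserves the isotopy class of every curve there. By the Alexander method \cite{HMV}, the restriction is isotopic to a power of the Dehn twist about \( \partial V_a \). This twist is supported in a collar, so the class lies in \( G_S \).
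\end{proof}

\begin{Lem}
\label{lem:acyclic}
If \( S \) has one or two elements, then \( G_S \) is boundedly acyclic.
\end{Lem}

\begin{proof}
A finitely generated subgroup of \( \cH_S \) is supported in the complement \( Z \) of small open disks about the points of \( S \). Let \( Z^+ \) be the complement of much smaller disks. Lemma~\ref{lem:translation} gives an element of \( \cH_S \) displacing the subgroup. This property passes to \( G_S \), so Theorem~\ref{thm:monod}(2) applies.
\end{proof}

Consider the double complex of Banach spaces
\[
C^{p,q} = \ell^\infty(X_p \times G^{q+1})^G, \qquad p,q \geq 0 .
\]
Its differentials \( \delta_X \) and \( \delta_G \) are the alternating sums obtained by omitting a fat point or a group element. The total complex \( \Tot \) has differential \( d = \delta_X + (-1)^p\delta_G \). By Lemma~\ref{lem:transitive} and the Eckmann--Shapiro lemma, the column \( C^{p,\bullet} \) computes \( H_b^\bullet(G_S) \) for any \( S \in X_p \).

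A class \( \alpha \) in the second cohomology of \( C^{2,\bullet} \) is thus a \( G \)-equivariant family of classes \( \alpha_T \in H_b^2(G_T) \), indexed by \( T \in X_2 \). For \( Q = (a_0,a_1,a_2,a_3) \in X_3 \), write \( \alpha_{ijk} \) for \( \alpha_{(a_i,a_j,a_k)} \). The family is \emph{closed} if
\begin{equation}
\label{eq:closed}
\alpha_{123} - \alpha_{023} = \alpha_{012} - \alpha_{013} \quad \text{in } H_b^2(G_Q)
\end{equation}
for every \( Q \).

\begin{Prop}
\label{prop:reduction}
The cohomology of \( \Tot \) is topologically isomorphic to \( H_b^\bullet(G) \). Moreover, \( H_b^n(G) = 0 \) for \( 1 \leq n \leq 3 \), and \( H_b^4(G) = 0 \) provided that every closed family is zero.
\end{Prop}

\begin{proof}
Choose a sequence of fat points with distinct base points. Inserting the terms of this sequence as a first coordinate and taking an ultralimit contracts the complex \( 0 \to \br \to \ell^\infty(X_0) \to \ell^\infty(X_1) \to \cdots \), by operators of norm one. As \( G \) acts freely on \( G^{q+1} \), the row \( C^{\bullet,q} \) is a resolution of \( \ell^\infty(G^{q+1})^G \). So the augmentation induces a continuous isomorphism \( H_b^\bullet(G) \to H^\bullet(\Tot) \), which is a homeomorphism by the open mapping theorem.

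The other spectral sequence has \( E_1^{p,q} = H_b^q(G_S) \) with \( S \in X_p \). The row \( q = 0 \) consists of copies of \( \br \) with differentials alternately zero and the identity, so it contributes only in degree zero. The row \( q = 1 \) vanishes, as \( H_b^1 \) always does. The columns \( p = 0,1 \) vanish for \( q \geq 1 \) by Lemma~\ref{lem:acyclic}. In total degrees one through four, the only remaining term is \( E_2^{2,2} \), which is the space of closed families.
\end{proof}

\section{Vanishing in degree four}
\label{sec:four}

The goal of this section is the following theorem.

\begin{Thm}
\label{thm:four}
Let \( M \) be a planar perfectly self-similar 2-manifold, and let \( G \) be \( \Homeo^+(M) \) or \( \mcg(M) \). Then \( H_b^n(G) = 0 \) for \( 1 \leq n \leq 4 \).
\end{Thm}

We must show that every closed family is zero. Surjections induce injections on \( H_b^2 \) \cite{Bouarich}, so a closed family for \( \mcg(M) \) is determined by its pullback to \( \cH \). We therefore take \( G = \cH \) throughout this section.

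\subsection{Bounded classes as functions on words}

Let \( \Gamma \) be a group and \( \alpha \in H_b^2(\Gamma) \). A bounded cocycle representing \( \alpha \) defines a central extension of \( \Gamma \) by \( \br \). Homogenizing the real coordinate gives a homogeneous quasimorphism \( q \) on the extension that restricts to the identity on \( \br \). This pair is determined by \( \alpha \) up to isomorphism, and \( \alpha = 0 \) exactly when \( q \) is a homomorphism.

Each \( g \in \Gamma \) has a unique lift \( \tilde g \) with \( q(\tilde g) = 0 \). A \emph{word} is a finite sequence of elements of \( \Gamma \), and we set
\[
\kappa(g_1, \ldots, g_k) = q(\tilde g_1 \cdots \tilde g_k).
\]
The function \( \kappa \) depends linearly on \( \alpha \) and is natural under homomorphisms. We denote concatenation by commas, and \( w^n \) is the concatenation of \( n \) copies of \( w \).

\begin{Lem}
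\label{lem:words}
Let \( D \) be the defect of \( q \).
\begin{enumerate}[(1)]
\item The function \( \kappa \) vanishes on single letters. For all words \( w \) and \( w' \),
\[
|\kappa(w,w') - \kappa(w) - \kappa(w')| \leq D, \qquad \kappa(w^n) = n\kappa(w), \qquad \kappa(w,w') = \kappa(w',w).
\]
\item If \( \alpha \) vanishes on a subgroup \( B \), then replacing two adjacent letters from \( B \) by their product does not change \( \kappa \). In particular, adjacent commuting letters may be interchanged.
\item If \( \kappa \) is bounded on the words in a symmetric generating set of a subgroup \( B \), then \( \alpha \) vanishes on \( B \). In particular, \( \alpha \) vanishes on a subgroup if it vanishes on all its finitely generated subgroups.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) lists standard properties of homogeneous quasimorphisms. In (2), \( q \) is a homomorphism on the preimage of \( B \), so \( \tilde g \tilde h = \widetilde{gh} \) for \( g,h \in B \). The second assertion follows because abelian groups are boundedly acyclic. In (3), \( q \) is bounded, hence zero, on the group generated by the lifts of the generators. That group therefore meets \( \br \) trivially, and \( q \) is a homomorphism on its product with \( \br \), which is the preimage of \( B \). The last assertion follows from (1) and (2).
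\end{proof}

\subsection{Peripheral elements}

Fix an equivariant family \( \alpha \). Let \( \kappa_T \) be the function associated to \( \alpha_T \). By equivariance, all the \( \kappa_T \) have the same constant \( D \).

\begin{Def}
For \( T \in X_2 \), a \emph{\( T \)-pants} is a piece whose complement consists of three open disks, its \emph{holes}, each containing one base point of \( T \). An element of \( \cH_T \) is \emph{peripheral} if its support is disjoint from some \( T \)-pants.
\end{Def}

\begin{Lem}
\label{lem:peripheral}
If \( P \) is a \( T \)-pants, then \( \alpha_T \) vanishes on the subgroup of \( \cH_T \) consisting of the elements with support disjoint from \( P \).
\end{Lem}

\begin{proof}
Finitely many such elements are supported in three annular pieces, each obtained from the closure of a hole by removing a small disk about its base point. Enlarge these to three disjoint annuli that miss \( T \) and contain further points of \( K \) on both sides. This is possible since \( P \cap K \) is infinite and \( K \) is perfect. The product of the three translations from Lemma~\ref{lem:translation} lies in \( \cH_T \) and displaces the subgroup. Now apply Theorem~\ref{thm:monod}(1) and Lemma~\ref{lem:words}(3).
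\end{proof}

Inserting a peripheral letter changes \( \kappa_T \) by at most \( D \). The next lemma shows that in front of a suitable random word the change is arbitrarily small, uniformly in all other data. The reason is that two nested peripheral letters cost no more than one.

\begin{Lem}
\label{lem:average}
Let \( T \in X_2 \) and \( \eta > 0 \). There are a \( T \)-pants \( P \) and words \( v_1, \ldots, v_m \), with all letters supported in \( P \), such that
\[
\Bigl| \frac1m \sum_{j=1}^m \bigl( \kappa_T(w,c,v_j) - \kappa_T(w,v_j) \bigr) \Bigr| \leq \eta
\]
for every word \( w \) in \( \cH_T \) and every \( c \in \cH_T \) with support disjoint from \( P \).
\end{Lem}

\begin{proof}
Write \( \kappa = \kappa_T \). Let \( \sigma \leq D \) be the supremum of \( \kappa(z,e) - \kappa(z) \) over all words \( z \) and all peripheral elements \( e \). By cyclic invariance, inserting a peripheral letter anywhere in a word increases \( \kappa \) by at most \( \sigma \). Choose \( z \) and \( e \) with
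\[
\kappa(z,e) - \kappa(z) > \sigma - \eta/2,
\]
and let \( P' \) be a \( T \)-pants disjoint from the support of \( e \). Let \( P \) be a \( T \)-pants containing \( P' \) and the supports of \( e \) and of all letters of \( z \). Fix \( m > 4D/\eta \), and set
\[
v_j = \bigl( (z,e)^j, z^{m-j} \bigr), \qquad 0 \leq j \leq m.
\]

Let \( w \) and \( c \) be as in the statement. The word \( (w,c,v_{j+1}) \) is obtained from \( (w,v_j) \) by inserting \( c \) and one copy of \( e \). As \( c \) commutes with every letter of \( v_{j+1} \), we may move it next to that copy of \( e \). Both letters have support disjoint from \( P' \). By Lemmas~\ref{lem:peripheral} and~\ref{lem:words}(2), we may merge them into the single peripheral letter \( ce \). Hence
\[
\kappa(w,c,v_{j+1}) - \kappa(w,v_j) \leq \sigma, \qquad 0 \leq j < m.
\]
On the other hand, by Lemma~\ref{lem:words}(1),
\[
\kappa(w,v_m) - \kappa(w,v_0) \geq m\bigl(\kappa(z,e) - \kappa(z)\bigr) - 2D \geq m(\sigma - \eta/2) - 2D.
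\]
Sum the first inequality over \( j \) and subtract the second to obtain
\[
\sum_{j=1}^m \bigl( \kappa(w,c,v_j) - \kappa(w,v_j) \bigr) \leq m\eta/2 + 2D \leq m\eta.
\]
For the lower bound, apply this with \( (w,c) \) in place of \( w \) and \( c^{-1} \) in place of \( c \).
\end{proof}

\subsection{Fragmentation}

Fix \( Q = (a_0,a_1,a_2,a_3) \in X_3 \). A \emph{splitting} is a pair \( (U,U') \) of disjoint disk pieces such that \( a_2,a_3 \) are interior to \( U \), \( a_0,a_1 \) are interior to \( U' \), and \( K \not\subset U \cup U' \). Fix a splitting \( (U,U') \). Let \( F \) and \( F' \) be the subgroups of \( \cH_Q \) that fix \( U \) and \( U' \) pointwise, respectively, and let \( N = \langle F,F' \rangle \).

\begin{Lem}
\label{lem:generate}
If \( g \in \cH_Q \) is isotopic to the identity through homeomorphisms of \( \bS^2 \) fixing the four base points, then \( g \in N \). The isotopy need not preserve \( E \).
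\end{Lem}

\begin{proof}
If two splittings share a disk, then Lemma~\ref{lem:coordinates} gives an element of \( \cH_Q \) that fixes this disk pointwise and takes one splitting to the other. If the first splitting is in the \( N \)-orbit of \( (U,U') \), then that element lies in an \( N \)-conjugate of \( F \) or \( F' \). So the orbit is closed under changing one disk.

Let \( g_t \) be the isotopy. Join \( a_2 \) to \( a_3 \) by an arc \( \beta \) interior to \( U \), and \( a_0 \) to \( a_1 \) by an arc \( \beta' \) interior to \( U' \). Choose \( 0 = t_0 < \cdots < t_n = 1 \) so that \( g_{t_i}(\beta) \) and \( g_{t_j}(\beta') \) are disjoint whenever \( |i-j| \leq 1 \). After a small perturbation relative to their endpoints, all these arcs miss some fifth point of \( K \). Thicken them to thin disk pieces \( V_i \) and \( V_i' \) that miss this point. Then
\[
(U,U'),\ (V_0,U'),\ (V_0,V_0'),\ (V_1,V_0'),\ \ldots,\ (V_n,V_n'),\ (gU,V_n'),\ (gU,gU')
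\]
is a sequence of splittings in which consecutive terms share a disk.

After multiplying \( g \) by an element of \( N \), we may therefore assume that \( g(U) = U \). Extend \( g|_U \) across a collar of \( \partial U \) that misses \( E \), and then by the identity. This gives \( g' \in F' \) with \( (g')^{-1}g \in F \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let \( \alpha \) be a closed family, and keep the notation above. By \eqref{eq:closed}, we may define a function on words in \( \cH_Q \) by
\[
r = \kappa_{123} - \kappa_{023} = \kappa_{012} - \kappa_{013}.
\]
We first show that \( r \) is bounded on words in \( F \cup F' \).

Fix \( \eta > 0 \), and take \( T \), \( P \), and \( v_1, \ldots, v_m \) from Lemma~\ref{lem:average}. By change of coordinates there is \( s \in \cH \) with \( sT = (a_1,a_2,a_3) \) and with \( s(P) \) interior to \( U \). Let \( u_j \) be the word obtained by conjugating the letters of \( v_j \) by \( s \). Its letters lie in \( \cH_Q \). The points \( a_0 \) and \( a_1 \) lie in the same hole of \( s(P) \), so an element supported in that hole takes the fat point \( a_1 \) to \( a_0 \). This element commutes with the letters of \( u_j \). Consequently, Lemma~\ref{lem:average} holds for the words \( u_j \) and the pants \( s(P) \), with either \( \kappa_{123} \) or \( \kappa_{023} \).

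In the same way we obtain words \( u_1', \ldots, u_m' \), supported in a pants interior to \( U' \), for which the lemma holds with either \( \kappa_{012} \) or \( \kappa_{013} \). Define
\[
\Psi(w) = \frac1{m^2} \sum_{j,k=1}^m r(w,u_j,u_k').
\]

If \( c \in F \), then its support misses \( s(P) \). By cyclic invariance, \( r(w,c,u_j,u_k') = r(u_k',w,c,u_j) \). Use the first formula for \( r \), fix \( k \), and average over \( j \). This gives
\begin{equation}
\label{eq:psi}
|\Psi(w,c) - \Psi(w)| \leq 2\eta.
\end{equation}
The letters of \( u_j \) commute with those of \( u_k' \), so also \( r(w,c,u_j,u_k') = r(u_j,w,c,u_k') \). The second formula for \( r \) then gives \eqref{eq:psi} for \( c \in F' \).

Let \( w \) be a word of length \( n \) in \( F \cup F' \). By Lemma~\ref{lem:words}(1), \( r(w) \) differs from \( \Psi(w) - \Psi(\varnothing) \) by at most \( 2D \). Hence \( |r(w)| \leq 2D + 2n\eta \). As \( \eta \) is arbitrary, \( |r(w)| \leq 2D \). By Lemma~\ref{lem:words}(3),
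\begin{equation}
\label{eq:equal}
\alpha_{123} = \alpha_{023} \quad \text{on } N.
\end{equation}

To finish, fix \( (a_1,a_2,a_3) \in X_2 \) and a finitely generated subgroup of its stabilizer. This subgroup fixes pointwise a disk piece \( V \) about \( a_2 \) that misses \( a_1 \) and \( a_3 \). Choose a fourth fat point \( a_0 \) based in the interior of \( V \), and let \( B \) be the subgroup of \( \cH_Q \) that fixes \( V \) pointwise. The interior of \( V \) contains an \( (a_0,a_2,a_3) \)-pants, so \( \alpha_{023} \) vanishes on \( B \) by Lemma~\ref{lem:peripheral}.

The image of \( B \) in the mapping class group of \( \bS^2 \) with the four base points marked is generated by the Dehn twist about \( \partial V \). By Lemma~\ref{lem:generate} and \eqref{eq:equal}, \( \alpha_{123} \) vanishes on the kernel. Restriction to a normal subgroup with amenable quotient is injective in bounded cohomology, so \( \alpha_{123} \) vanishes on \( B \). Thus it vanishes on every finitely generated subgroup, and \( \alpha = 0 \). Proposition~\ref{prop:reduction} completes the proof.
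\end{proof}

\section{Non-vanishing in degree five}
\label{sec:five}

\begin{Thm}
\label{thm:five}
Let \( M \) be a non-compact planar perfectly self-similar 2-manifold, and let \( G \) be \( \Homeo^+(M) \) or \( \mcg(M) \). Then \( H_b^5(G) \) is infinite dimensional and is not Hausdorff.
\end{Thm}

We will construct cochains \( c_L \in C^{2,2} \) whose differentials are uniformly bounded, although their distance from the coboundaries tends to infinity. The construction combines the projections of Bestvina--Bromberg--Fujiwara \cite{BBF,BBFscl} with the odd functions in Rolli's quasimorphisms \cite{Rolli}.

\subsection{Definitions, notations, and conventions}

Fix a compact subsurface \( Y \subset M \) that is a sphere with five boundary components, and whose five complementary disks in \( \bS^2 \), its \emph{holes}, all meet \( K \). Fix a locally finite pants decomposition \( x_0 \) of \( M \) that contains \( \partial Y \). Curves and subsurfaces are now considered up to isotopy. A multicurve \emph{cuts} a subsurface if it cannot be isotoped off it. Every translate of \( x_0 \) cuts every translate of \( Y \), since \( Y \) does not fit in a pair of pants.

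We use the following standard facts. Each involves only a finite-type subsurface of \( M \), and the constants do not depend on that subsurface.

\begin{enumerate}[(i)]
\item The curve graph \( \cC(Y) \) is hyperbolic. A multicurve \( x \) that cuts \( Y \) has a nonempty projection \( \pi_Y(x) \subset \cC(Y) \) of uniformly bounded diameter \cite{MM1,MM2}.
\item Suppose that \( Y' \) and \( Y'' \) are translates of \( Y \), each cut by the boundary of the other, and that \( x \) cuts both. Then \( \pi_{Y'}(x) \) is uniformly close to \( \pi_{Y'}(\partial Y'') \), or \( \pi_{Y''}(x) \) is uniformly close to \( \pi_{Y''}(\partial Y') \). This is Behrstock's inequality \cite{Behrstock}; see \cite{Mangahas} for Leininger's proof with universal constants.
\item The mapping class group \( \mathrm{Mod}(Y) \) of the five-punctured sphere has no nontrivial finite normal subgroup. It therefore contains a pure pseudo-Anosov element \( f \) whose maximal virtually cyclic overgroup is \( \langle f \rangle \) \cite{DGO,Hull}.
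\item Fix an \( \langle f \rangle \)-orbit in \( \cC(Y) \). Nearest-point projection to it gives a coarsely Lipschitz map \( \tau \colon \cC(Y) \to \bz \) with \( \tau(f\gamma) = \tau(\gamma) + 1 \). Translates of the orbit by distinct cosets of \( \langle f \rangle \) have uniformly bounded projections to one another. For two such translates, every curve projects uniformly close to the image of the second on the first, or uniformly close to the image of the first on the second \cite{BF,BBF,DGO}.
\end{enumerate}

Number the holes of \( Y \). Let \( \lambda(1,2) = 1 = -\lambda(2,1) \), let \( \lambda \) vanish on all other pairs of holes, and set
\[
\omega(i,j,k) = \lambda(j,k) - \lambda(i,k) + \lambda(i,j).
\]
Then \( \omega \) is a cocycle, \( |\omega| \leq 1 \), \( \omega(1,2,3) = 1 \), and \( \omega \) vanishes when two of its arguments agree. We regard \( \omega \) as a function on \( X_2 \) by recording which hole contains each base point.

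The stabilizer of \( Y \) in \( G \) maps to \( \mathrm{Mod}(Y) \). Let \( \Lambda \) be the preimage of \( \langle f \rangle \).

\begin{Def}
An \emph{axis} is a coset \( B = g\Lambda \) in \( G \). For \( T \in X_2 \) and \( x,y \in Gx_0 \), set
\[
Y_B = gY, \qquad \omega_B(T) = \omega(g^{-1}T), \qquad \tau_B(x) = \min \tau\bigl(\pi_Y(g^{-1}x)\bigr),
\]
and \( d_B(x,y) = |\tau_B(x) - \tau_B(y)| \). The axis is \emph{visible from \( T \)} if the base points of \( T \) lie in three different holes of \( Y_B \). We write \( A \) for the axis \( \Lambda \).
\end{Def}

Since \( f \) is pure, \( \omega_B \) does not depend on the choice of \( g \). The function \( \tau_B \) depends on it only through an additive constant, which we fix for each \( B \). Note that \( \omega_B(T) = 0 \) unless \( B \) is visible from \( T \).

\begin{Lem}
\label{lem:behrstock}
There is \( \theta > 0 \) with the following property. Let \( B \neq B' \) be axes visible from the same \( T \).
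\begin{enumerate}[(1)]
\item If \( Y_B \neq Y_{B'} \), then each of these subsurfaces is cut by the boundary of the other.
\item There are integers \( p \) and \( p' \) such that every \( x \in Gx_0 \) satisfies \( |\tau_B(x) - p| \leq \theta \) or \( |\tau_{B'}(x) - p'| \leq \theta \).
\end{enumerate}
\end{Lem}

\begin{proof}
If \( \partial Y_{B'} \) does not cut \( Y_B \), then \( Y_B \) can be isotoped into \( Y_{B'} \) or into one of its holes. In the first case the two are isotopic, as both are essential five-holed spheres. In the second case, the complement of that hole of \( Y_{B'} \) is connected and contains at least two base points of \( T \). These lie in a single hole of \( Y_B \), contradicting visibility. This proves (1). Part (2) follows from (iv) when \( Y_B = Y_{B'} \). Otherwise it follows from (1), (ii), and the fact that \( \tau \) is coarsely Lipschitz.
\end{proof}

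\subsection{Approximate cocycles}

Let \( L > 2\theta \) be an integer, and let \( \vp(n) = \operatorname{sign}(n)\min(|n|,L) \). For an axis \( B \), a triple \( T \in X_2 \), and \( x,y,z \in Gx_0 \), set
\[
c_B(T;x,y,z) = \omega_B(T)\Bigl( \vp\bigl(\tau_B(y) - \tau_B(x)\bigr) + \vp\bigl(\tau_B(z) - \tau_B(y)\bigr) + \vp\bigl(\tau_B(x) - \tau_B(z)\bigr) \Bigr).
\]
This is a cocycle in \( T \) and a cocycle in \( (x,y,z) \). Since \( \vp \) is odd and 1-Lipschitz,
\begin{equation}
\label{eq:short}
|c_B(T;x,y,z)| \leq 2\min\{d_B(x,y),\, d_B(y,z),\, d_B(z,x)\}.
\end{equation}
Call \( B \) \emph{active} at \( (T;x,y,z) \) if it is visible from \( T \) and all three of these distances exceed \( 2\theta \). Wherever \( B \) is not active, \( |c_B| \leq 4\theta \).

\begin{Lem}
\label{lem:unique}
At most one axis is active at any \( (T;x,y,z) \).
\end{Lem}

\begin{proof}
Suppose \( B \neq B' \) are both active, and take \( p \) and \( p' \) from Lemma~\ref{lem:behrstock}. At most one of \( x,y,z \) has \( \tau_B \) within \( \theta \) of \( p \). The other two have \( \tau_{B'} \) within \( \theta \) of \( p' \), so their distance \( d_{B'} \) is at most \( 2\theta \). This is a contradiction.
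\end{proof}

Define \( c_L(T;g_0,g_1,g_2) \) to be \( c_B(T;g_0x_0,g_1x_0,g_2x_0) \) if an axis \( B \) is active there, and to be zero if none is. This function is \( G \)-invariant and bounded by \( 3L \), so \( c_L \in C^{2,2} \).

\begin{Lem}
\label{lem:almost}
The norms of \( \delta_X c_L \) and \( \delta_G c_L \) are at most \( 48\theta \).
\end{Lem}

\begin{proof}
A value of either differential is an alternating sum over four faces, and at most four axes are active at one or more of these faces. Fix such an axis \( B \). The alternating sum of \( c_B \) over all four faces is zero. So its sum over the faces where \( B \) is active is the negative of its sum over the others, and has absolute value at most \( 3 \cdot 4\theta \). Now add the contributions of the axes.
\end{proof}

\begin{Lem}
\label{lem:far}
The distance from \( c_L \) to \( \delta_G(C^{2,1}) \) tends to infinity with \( L \).
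\end{Lem}

\begin{proof}
Fix \( T \) with base points in the holes \( 1,2,3 \) of \( Y \), in that order. Fix a pure element \( h \in \mathrm{Mod}(Y) \ssm \langle f \rangle \). Represent \( f \) and \( h \) by homeomorphisms supported in \( Y \), so that they lie in \( G_T \). In this proof ``visible'' means visible from \( T \), and \( O(1) \) denotes a bound independent of \( L \) and of all other choices below. We have
\begin{equation}
\label{eq:bounds}
d_B(x_0,hx_0) = O(1) \text{ for visible } B, \qquad d_B(x_0,f^Lx_0) = O(1) \text{ for visible } B \neq A.
\end{equation}
If \( Y_B = Y \), this follows from (iv). If \( Y_B \neq Y \), it holds because all three pants decompositions contain \( \partial Y \), which cuts \( Y_B \) by Lemma~\ref{lem:behrstock}(1).

Suppose that \( b \in C^{2,1} \) and \( \|c_L - \delta_G b\| \leq R \). For \( g,g' \in G_T \), put \( \beta(g) = b(T;1,g) \) and \( c(g,g') = c_L(T;1,g,gg') \). Then \( \beta \) is bounded, and
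\begin{equation}
\label{eq:beta}
|\beta(g) + \beta(g') - \beta(gg') - c(g,g')| \leq R.
\end{equation}
Apply this to the pairs \( (g^k,g) \) and average over \( 1 \leq k \leq n \). As \( \beta \) is bounded, we obtain
\begin{equation}
\label{eq:powers}
\limsup_{n\to\infty} \Bigl| \beta(g) - \frac1n \sum_{k=1}^n c(g^k,g) \Bigr| \leq R.
\end{equation}
We use \eqref{eq:powers} three times.

First, \( A \) is active at \( (T;x_0,f^{kL}x_0,f^{(k+1)L}x_0) \) for all \( k \geq 1 \), and so \( c(f^{kL},f^L) = L \). Hence \( \beta(f^L) \geq L - R \).

Second, \( G_T \) permutes the visible axes. So \eqref{eq:short} and \eqref{eq:bounds} give \( c(g,h) = O(1) \) for every \( g \in G_T \). Hence \( |\beta(h)| \leq R + O(1) \). Then \eqref{eq:beta} gives
\begin{equation}
\label{eq:lower}
\beta(f^Lh) \geq L - 3R - O(1).
\end{equation}

Third, let \( g = f^Lh \). We claim that \( c(g^k,g) = O(1) \) for all \( k \geq 1 \), once \( L \) is large. By invariance, this number is the value at the triple \( (g^{-k}x_0,x_0,gx_0) \). For visible \( B \neq A \), \eqref{eq:bounds} gives \( d_B(x_0,gx_0) = O(1) \). By \eqref{eq:short}, it remains to bound \( d_A(g^{-k}x_0,x_0) \).

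The axis \( A' = h^{-1}A = g^{-1}A \) is visible, differs from \( A \), and does not depend on \( L \). Let \( p \) and \( p' \) be given by Lemma~\ref{lem:behrstock} for \( A \) and \( A' \), and set \( \rho = \theta + |\tau_A(x_0) - p| \). We show by induction that \( d_A(g^{-k}x_0,x_0) \leq \rho \). This is clear for \( k = 0 \). If it holds for \( k \), then
\[
d_{A'}(g^{-k-1}x_0,g^{-1}x_0) \leq \rho, \qquad d_{A'}(g^{-1}x_0,h^{-1}x_0) = d_A(x_0,f^Lx_0) = L.
\]
The number \( |\tau_{A'}(h^{-1}x_0) - p'| \) is independent of \( L \). So, for large \( L \), we have \( |\tau_{A'}(g^{-k-1}x_0) - p'| > \theta \). Therefore \( |\tau_A(g^{-k-1}x_0) - p| \leq \theta \), which completes the induction and proves the claim.

By \eqref{eq:powers}, \( \beta(g) \leq R + O(1) \). Comparing with \eqref{eq:lower} gives \( L \leq 4R + O(1) \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
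We use the following consequence of the open mapping theorem. Suppose a complex of Banach spaces is exact in degree \( n \), and its differential from degree \( n \) has closed range. Then every cochain of degree \( n \) differs from a coboundary by a cochain whose norm is at most a constant times the norm of its differential.

Assume that \( d \colon \Tot^4 \to \Tot^5 \) has closed range. By Theorem~\ref{thm:four} and Proposition~\ref{prop:reduction}, \( \Tot \) is exact in degree four. So Lemma~\ref{lem:almost} gives
\[
c_L = db + O(1), \qquad b = (b^{0,3},b^{1,2},b^{2,1},b^{3,0}) \in \Tot^3,
\]
where \( O(1) \) denotes a cochain whose norm is bounded independently of \( L \).

The component of this equation in \( C^{0,4} \) says that \( \delta_G b^{0,3} = O(1) \). The column \( C^{0,\bullet} \) is exact in positive degrees by Lemma~\ref{lem:acyclic}. So, after subtracting from \( b \) an element of \( d(C^{0,2}) \), we may assume that \( b^{0,3} = O(1) \). The component in \( C^{1,3} \) then says that \( \delta_G b^{1,2} = O(1) \). The column \( C^{1,\bullet} \) is also exact in positive degrees, so after subtracting an element of \( d(C^{1,1}) \) we may assume that \( b^{1,2} = O(1) \). The component in \( C^{2,2} \) now reads
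\[
c_L = \delta_G b^{2,1} + O(1),
\]
which contradicts Lemma~\ref{lem:far}.

Therefore \( d(\Tot^4) \) is not closed, and \( H_b^5(G) \) is not Hausdorff by Proposition~\ref{prop:reduction}. Finally, the range of a bounded operator between Banach spaces is closed whenever it has finite codimension. Applying this to \( d \), viewed as a map into the space of cocycles in \( \Tot^5 \), shows that \( H_b^5(G) \) is infinite dimensional.
\end{proof}

\end{document}
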